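\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}

\begin{document}

\title{A short proof of the Hubbard-Stratonovich transformation for the
Pruisken-Sch\"afer parameterisation of real hyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei and Fyodorov conjectured that the Hubbard-Stratonovich transformation holds
on the $\mathrm O(m,n)$-invariant Pruisken-Sch\"afer domain if a certain
sign-changing volume element is used. The existing proofs rest on a detailed
study of the boundary of the domain. We give an elementary proof, for all $m$
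and $n$, in which the boundary never appears. The conjectured volume element
allows one integration variable to be shifted into the complex plane. The
integrand then has Gaussian decay in all directions, and the identity follows
from one integration by parts and one Gaussian integral.
\end{abstract}

\section{Introduction and formulation of the result}

The nonlinear $\sigma$-models of disordered systems \cite{weg,sw,ps,efe} are
usually derived with the help of the Hubbard-Stratonovich transformation
\begin{equation}\label{eq:hs}
\int \cD R\; e^{-\frac12\tr R^2-\ii\tr RA}=C\,e^{-\frac12\tr A^2}.
\end{equation}
For real symmetric matrices this is an ordinary Gaussian integral. In the
bosonic sector of a time-reversal invariant model, however, $A$ is symmetric
only with respect to an indefinite metric. The form $\tr R^2$ is indefinite on
such matrices, and the domain of integration has to be chosen with care.

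Sch\"afer and Wegner \cite{sw} found a complex domain on which \eqref{eq:hs} can
be proved by deforming the contour; see the review \cite{zirn}. Most
applications use instead the real, invariant domain $R=T^{-1}PT$ of Pruisken and
Sch\"afer \cite{ps}. That domain has a boundary, which obstructs the usual
deformation argument. Fyodorov \cite{yf} established \eqref{eq:hs} on it for
$\mathrm U(m,n)$, and discovered that for $\mathrm O(1,1)$ the volume element
must change sign. Wei and Fyodorov \cite{wf} conjectured the right volume element
for $\mathrm O(m,n)$. They proved their formula for $\mathrm O(2,1)$ and checked
it, in part numerically, for special matrices $A$ in the $\mathrm O(2,2)$ case.

We know of two proofs of the conjecture. Fyodorov, Wei and Zirnbauer \cite{fwz}
complete the square and differentiate with respect to $A$. This produces
integrals over the boundary of the domain, which they regroup and show to vanish,
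as a cutoff is removed, by a reduction to $\mathrm O(1,1)$. M\"uller-Hill and
Zirnbauer \cite{mz}, who treat a larger class of groups, parameterise the
boundary by means of root spaces and a triangulated Weyl chamber. They attach
additional pieces to it and deform the result into a Euclidean domain. The proof
below needs no information about the boundary.

Let $m,n\ge1$, $N=m+n$ and $L=\diag(1_m,-1_n)$, so that $\mathrm O(m,n)$ consists
of the real matrices with $T^tLT=L$. Let $\cQ$ be the space of real matrices
$R=LR^tL$, that is,
\[
R=\begin{pmatrix}R_1&r\\-r^t&R_2\end{pmatrix},\qquad R_1=R_1^t,\quad R_2=R_2^t .
\]
The independent entries of $R_1,R_2,r$ serve as coordinates on $\cQ$ and define
the Lebesgue measure $dR$. Their number is $d=N(N+1)/2$. The admissible matrices
$A$ form the open convex cone
\[
\Omega=\{A_+L:\ A_+\text{ real symmetric and positive definite}\}\subset\cQ .
\]
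For $P=\diag(P_1,P_2)=\diag(p_{11},\dots,p_{1m},p_{21},\dots,p_{2n})$, the volume
element proposed in \cite{wf} is $\cD R=d\mu(T)\,\cD P$, where
\begin{equation}\label{eq:DP}
\cD P=\bigl|\Delta[P_1]\,\Delta[P_2]\bigr|\,w(P)\,dP,\qquad
w(P)=\prod_{i=1}^m\prod_{j=1}^n(p_{1i}-p_{2j}).
\end{equation}
Here $\Delta$ is the Vandermonde determinant, $dP$ is Lebesgue measure on
$\mathbb R^N$, and $d\mu$ is Haar measure on $\mathrm O(m,n)$, normalised as in
Section~\ref{sec:main}. We write $|M|^2=\tr MM^t$ for a real matrix $M$.

The group has infinite volume, so the integral in \eqref{eq:hs} is not absolutely
convergent. One may integrate over $P$ first, as in the calculations of
\cite{wf}, or insert a cutoff, as in \cite{fwz,mz}. We prove the conjecture in
both senses.

\begin{theorem}
Let $A\in\Omega$ and $C=(-\ii)^{mn}\,2^{N/2}\,\pi^{d/2}$.

\textup{(a)} The function
$g(T,A)=\int\cD P\,e^{-\frac12\tr P^2-\ii\tr T^{-1}PTA}$ is absolutely
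integrable in $T$, and
\begin{equation}\label{eq:a}
\int_{\mathrm O(m,n)}d\mu(T)\,g(T,A)=C\,e^{-\frac12\tr A^2}.
\end{equation}

\textup{(b)} With $R=T^{-1}PT$,
\begin{equation}\label{eq:b}
\lim_{\eps\to0+}\int\cD P\,e^{-\frac12\tr P^2}
\int_{\mathrm O(m,n)}d\mu(T)\,e^{-\ii\tr RA}\,\chi_\eps
=C\,e^{-\frac12\tr A^2}
\end{equation}
for each of the following cutoffs, all of which make the double integral
absolutely convergent:
\begin{enumerate}
\item[\textup{(i)}] integrable, uniformly bounded functions $\chi_\eps(T)$ tending
pointwise to $1$;
\item[\textup{(ii)}] $\chi_\eps=\chi(\eps R)$, where $\chi$ is any Schwartz
function on $\cQ$ with $\chi(0)=1$;
\item[\textup{(iii)}] $\chi_\eps=e^{-2\eps|r|^2}$ with $0<\eps<1$, which up to
scaling is the cutoff of \cite{fwz,mz}.
\end{enumerate}
\end{theorem}

The integral can also be read as an alternating sum. Take the entries of $P$ to
be distinct, and let $\sigma$ record how the $p_{1i}$ and the $p_{2j}$ interlace.
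Let $D_\sigma$ be the corresponding set of matrices $T^{-1}PT$, and $\sgn(\sigma)$
the sign of $w(P)$. We shall see that $\cD R=\sgn(\sigma)\,dR$ on $D_\sigma$, so
that (b)(iii) is the formula proved in \cite{fwz}.

The idea of the proof is that the translation $P\to P+tL$ does not change the
factors of \eqref{eq:DP} that carry a modulus, while $w$ is a polynomial. Hence
$t$ may be made imaginary, and this damps the integrand at infinity of the group.
Imaginary shifts of $P$ are an old device; to our recollection they occur already
in \cite{vwz}. The infinitesimal shift $P-\ii0L$ is used in \cite{yf} to define
group integrals, and a term $-\ii bT^{-1}LT$ is what makes the Sch\"afer-Wegner
integral converge. Differentiating in $A$ after completing the square is taken
from \cite{fwz}. Evaluating a parameter-independent integral in a Gaussian limit
is familiar from localisation arguments, for instance \cite{mq}. Our contribution
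is the observation that a finite shift is exact for \eqref{eq:DP} and removes all
boundary terms.

Part (a) is proved in Section~\ref{sec:main}, and part (b) is deduced from it in
Section~\ref{sec:reg}. Appendix~\ref{app:jac} contains a standard Jacobian
computation. Appendix~\ref{app:naive}, which is not needed for the Theorem, shows
that no other choice of signs is possible.

\section{Verification of the conjecture for the O(m,n) case}\label{sec:main}

By polar decomposition, every $T\in\mathrm O(m,n)$ can be written uniquely as
\[
T=Oe^Y,\qquad O\in\mathrm O(m)\times\mathrm O(n),\qquad
Y=\begin{pmatrix}0&y\\y^t&0\end{pmatrix},
\]
with $y$ a real $m\times n$ matrix. Note that $OL=LO$ and $YL=-LY$. Haar measure
is $d\mu(T)=dO\,\rho(y)\,dy$, where $\rho$ is smooth, $\rho(0)=1$ and
$1\le\rho(y)\le e^{2mn|Y|}$ (App.~\ref{app:jac}).

The matrix $X=O^{-1}PO=\diag(X_1,X_2)$ has real symmetric blocks. By the usual
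polar formula for such matrices \cite{mehta}, we can normalise the Haar measure
$dO$ so that $|\Delta[P_1]\Delta[P_2]|\,dP\,dO$ is carried to the flat measure
$dX$. Moreover $w(P)=w(X)$, where $w(X)$ denotes the determinant of the map
$z\mapsto X_1z-zX_2$ on $m\times n$ matrices. In the variables
$(X,y)\in\mathbb R^d$ we therefore have
\begin{equation}\label{eq:coord}
R=\Phi(X,y):=e^{-Y}Xe^{Y},\qquad \cD R=w(X)\rho(y)\,dX\,dy .
\end{equation}
This density is the Jacobian of $\Phi$, taken with its sign
(App.~\ref{app:jac}):
\begin{equation}\label{eq:jac}
\det\Phi'(X,y)=w(X)\rho(y).
\end{equation}
Both sides are polynomials in $X$, so \eqref{eq:jac} holds for complex $X$ as
well.

\subsection{Shift of the eigenvalues}

Put $E_A(R)=e^{-\frac12\tr R^2-\ii\tr RA}$ and fix $b>0$. In the integral
defining $g(T,A)$, write $P=P'+tL$ with $\tr P'L=0$. The factors $\Delta[P_1]$ and
$\Delta[P_2]$ do not depend on $t$, and the rest of the integrand is a polynomial
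times a Gaussian in $t$. By Cauchy's theorem we may replace $t$ by $t-\ii b$:
\begin{equation}\label{eq:shift}
g(T,A)=\int dP\,\bigl|\Delta[P_1]\Delta[P_2]\bigr|\,w(P-\ii bL)\,
E_A\bigl(T^{-1}(P-\ii bL)T\bigr).
\end{equation}
This step would be impossible with $|w|$ in place of $w$.

The argument of $E_A$ in \eqref{eq:shift} is $\Phi_b(X,y):=\Phi(X-\ii bL,y)$.
Suppose that $A_+\ge\alpha>0$. Since $T^{-1}LT=Le^{2Y}$, and odd powers of $Y$ are
traceless,
\begin{equation}\label{eq:pos}
\tr T^{-1}LTA=\tr e^{2Y}A_+\ge\alpha\tr\cosh2Y\ge2\alpha|Y|^2 .
\end{equation}
It follows that
\begin{equation}\label{eq:bound}
|E_A(\Phi_b)|=e^{\frac12Nb^2-\frac12|X|^2-b\tr T^{-1}LTA}
\le e^{\frac12Nb^2-\frac12|X|^2-2b\alpha|Y|^2}.
\end{equation}
On the other hand, $w(X-\ii bL)$, $\rho(y)$, and the entries of $\Phi_b$ and
$\Phi_b'$ are all $O(e^{c(|X|+|Y|)})$ for some $c$. Any product of these with
$E_A(\Phi_b)$ thus has Gaussian decay on $\mathbb R^d$, locally uniformly in
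$A\in\Omega$. In particular,
\begin{equation}\label{eq:dom}
\int d\mu(T)\,\sup_{A\in\mathcal K}|g(T,A)|<\infty
\qquad\text{for compact }\mathcal K\subset\Omega .
\end{equation}

Define $J(A)=e^{\frac12\tr A^2}\int d\mu(T)\,g(T,A)$. We have to prove that
$J(A)=C$. Integrating \eqref{eq:shift} over $T$, using \eqref{eq:jac} and
completing the square, we obtain for every $b>0$
\begin{equation}\label{eq:J}
J(A)=\int_{\mathbb R^d}e^{-\frac12\tr(\Phi_b+\ii A)^2}\,\det\Phi_b'\;dX\,dy .
\end{equation}

\subsection{Particular example: large multiples of $L$}

Take $A=bL$, with the same $b$ as in \eqref{eq:J}. As $e^YLe^{-Y}=e^{2Y}L$, the
exponent is
\[
-\tfrac12\tr(\Phi_b+\ii bL)^2
=-\tfrac12|X|^2-\tr\bigl[(b^2+\ii bLX)(e^{2Y}-1)\bigr].
\]
Odd powers of $Y$ are block off-diagonal, so $e^{2Y}$ may be replaced here by
$\cosh2Y$. After the substitution $y\to y/b$,
\[
J(bL)=\int_{\mathbb R^d}
e^{-\frac12|X|^2-\tr[(1+\ii LX/b)M_b]}\;w(X/b-\ii L)\,\rho(y/b)\,dX\,dy ,
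\]
where $M_b=b^2(\cosh(2Y/b)-1)$. We have $M_b\ge2Y^2$, and $M_b\to2Y^2$ as
$b\to\infty$. For $b\ge1$ the integrand is therefore bounded by a constant times
$e^{-\frac12|X|^2-2|Y|^2+c(|X|+|Y|)}$, with constants independent of $b$. Since
$w(-\ii L)=(-2\ii)^{mn}$ and $|Y|^2=2|y|^2$, dominated convergence gives
\begin{equation}\label{eq:const}
\lim_{b\to\infty}J(bL)=(-2\ii)^{mn}\int_{\mathbb R^d}e^{-\frac12|X|^2-4|y|^2}
\,dX\,dy=(-\ii)^{mn}\,2^{N/2}\,\pi^{d/2}=C .
\end{equation}

\subsection{General calculation}

It remains to show that $J$ does not depend on $A$. Set $b=1$, let
$\Psi^1,\dots,\Psi^d$ be the coordinates of $\Psi=\Phi_1+\ii A$, and let $F$ be
the entire function $F(R)=e^{-\frac12\tr R^2}$ on $\mathbb C^d$. Then
\eqref{eq:J} reads
\[
J(A)=\int_{\mathbb R^d}F(\Psi)\,d\Psi^1\wedge\dots\wedge d\Psi^d ,
\]
and the differentials $d\Psi^k$ do not involve $A$. By \eqref{eq:bound} we may
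differentiate under the integral sign. For the first coordinate $A^1$ of $A$,
\begin{align*}
\frac{\partial J}{\partial A^1}
&=\ii\int_{\mathbb R^d}(\partial_1F)(\Psi)\,d\Psi^1\wedge\dots\wedge d\Psi^d\\
&=\ii\int_{\mathbb R^d}d\bigl(F(\Psi)\,d\Psi^2\wedge\dots\wedge d\Psi^d\bigr)=0 .
\end{align*}
The last equality is Stokes' theorem on large balls, since the form in
parentheses has Gaussian decay by \eqref{eq:bound}. The other coordinates are
treated in the same way. As $\Omega$ is connected, $J$ is constant, and
\eqref{eq:const} shows that the constant is $C$. This proves part (a).

\section{Results for the regularised integrals}\label{sec:reg}

For a cutoff of type (i), Fubini's theorem turns the integral in \eqref{eq:b} into
$\int d\mu(T)\,\chi_\eps(T)\,g(T,A)$, and dominated convergence reduces the claim
to (a). This covers exhaustions of the group by compact sets. By \eqref{eq:pos}
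it also covers $\chi_\eps=e^{-\eps\tr T^{-1}LTA}$, which amounts to defining the
group integral by the prescription $P-\ii0L$.

For the other cutoffs we return to the variable $R$. Where $X$ has simple
spectrum, $\Phi$ is one-to-one. Indeed, $Le^{2Y}=T^{-1}LT$ acts on each
eigenvector $v$ of $R$ as multiplication by the sign of $v^tLv$. So $R$ determines
$Y$, and then $X$ and $\sigma$. By \eqref{eq:coord} and \eqref{eq:jac}, the sets
$D_\sigma$ are thus open and disjoint, and on $D_\sigma$ we have
$|\cD R|=dR$ and $\cD R=\sgn(\sigma)\,dR$. Let
\[
u(R)=\sgn(\sigma)\,e^{-\frac12\tr R^2}\ \text{ on }D_\sigma,\qquad
u(R)=0\ \text{ elsewhere}.
\]
Then $|u|\le1$, and the integral in \eqref{eq:b} is
$\int u(R)\,e^{-\ii\tr RA}\chi_\eps\,dR$.

Write $\widehat\varphi(R)=\int_\cQ\varphi(B)\,e^{-\ii\tr RB}\,dB$ for the Fourier
transform. If $\varphi\in C_c^\infty(\Omega)$, then $u\widehat\varphi$ is
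integrable, so we may integrate it over $P$ first. Using \eqref{eq:dom} and (a),
\begin{equation}\label{eq:weak}
\int u\,\widehat\varphi\,dR=\int d\mu(T)\int dB\,\varphi(B)\,g(T,B)
=C\int\varphi(B)\,e^{-\frac12\tr B^2}dB .
\end{equation}
In other words, the Fourier transform of the bounded function $u$ coincides on
$\Omega$ with the required Gaussian.

In case (ii), write $\chi=\widehat\psi$ with $\psi$ a Schwartz function of
integral $1$. Then $e^{-\ii\tr RA}\chi(\eps R)$ is the Fourier transform of the
approximate delta function $\varphi_\eps(B)=\eps^{-d}\psi((B-A)/\eps)$. Choose
$\eta\in C_c^\infty(\Omega)$ equal to $1$ near $A$. The function
$(1-\eta)\varphi_\eps$ tends to zero in the Schwartz topology. Its Fourier
transform therefore tends to zero in $L^1$, and does not contribute to the limit.
By \eqref{eq:weak}, the contribution of $\eta\varphi_\eps$ tends to
$Ce^{-\frac12\tr A^2}$. Both limits are locally uniform in $A$.

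In case (iii), the relation $|R|^2=\tr R^2+4|r|^2$ gives
\[
e^{-\frac12\tr R^2-2\eps|r|^2}=e^{-\frac{1-\eps}2\tr R^2}\,e^{-\frac\eps2|R|^2}.
\]
The sets $D_\sigma$ are cones, so we may substitute $R\to R/\sqrt{1-\eps}$. The
integral becomes $(1-\eps)^{-d/2}$ times an integral of type (ii), with
$\chi=e^{-|R|^2/2}$, parameter $\sqrt{\eps/(1-\eps)}$, and $A/\sqrt{1-\eps}$ in
place of $A$. Locally uniform convergence in (ii) now gives \eqref{eq:b}, and the
proof of the Theorem is complete.

\appendix

\section{Jacobian of the transformation from $R$ to $(X,y)$}\label{app:jac}

Let $\theta=(de^Y)e^{-Y}=\int_0^1e^{s\ad Y}(dY)\,ds$. Denote its upper right block
by $\theta_{12}$, and let $\rho(y)$ be the determinant of the linear map
$dy\mapsto\theta_{12}$. The operator $\ad Y$ is symmetric, has norm at most
$2|Y|$, and exchanges block diagonal with block off-diagonal matrices. Hence the
off-diagonal part of $\theta$ is $\int_0^1\cosh(s\ad Y)(dY)\,ds$. The operator
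acting on $dY$ here has eigenvalues in $[1,e^{2|Y|}]$, which gives $\rho(0)=1$ and
$1\le\rho\le e^{2mn|Y|}$.

Haar measure is the modulus of the exterior product of the independent entries of
$dT\,T^{-1}$, and conjugating this matrix by $O$ does not change it. For $T=Oe^Y$
we have $O^{-1}(dT\,T^{-1})O=O^{-1}dO+\theta$, where the first term is block
diagonal. Therefore $d\mu(T)=dO\,\rho(y)\,dy$.

Finally, differentiating $\Phi=e^{-Y}Xe^Y$ gives
\[
e^{Y}(d\Phi)\,e^{-Y}=dX+[X,\theta].
\]
Conjugation by $e^Y$ has determinant $1$ on $\cQ$, because it preserves the
nondegenerate form $\tr R^2$ and is connected to the identity. On the right-hand
side, the diagonal blocks are $dX$ plus terms in $dy$. The upper right block is
$X_1\theta_{12}-\theta_{12}X_2$, which contains no $dX$. The Jacobian matrix is
thus block triangular, with determinant $w(X)\rho(y)$. This is \eqref{eq:jac}.

\section{The naive choice of the volume element}\label{app:naive}

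The failure of the positive volume element was observed in \cite{yf,wf} for small
groups, and uniqueness of the signs is part of the statement in \cite{fwz}. For
completeness we derive both from the Theorem. We use two standard facts about wave
front sets \cite[Sections 8.1, 8.2]{hor}. First, if the Fourier transform of a
tempered distribution vanishes on an open cone, then no direction of that cone
occurs in its wave front set. Second, the wave front set of the indicator function
of one side of a smooth hypersurface consists of the nonzero conormal vectors.

\begin{proposition}
Let $\chi_\eps$ be of type \textup{(ii)} or \textup{(iii)}. Suppose that constants
$c_\sigma$ and $C'$ satisfy
\[
\lim_{\eps\to0+}\sum_\sigma c_\sigma\int_{D_\sigma}E_A(R)\,\chi_\eps\,dR
=C'e^{-\frac12\tr A^2}\qquad\text{for all }A\in\Omega .
\]
Then $c_\sigma=(C'/C)\sgn(\sigma)$. In particular, \eqref{eq:hs} fails for all
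$m,n\ge1$ if $w$ is replaced by $|w|$.
\end{proposition}

\begin{proof}
Subtracting a multiple of \eqref{eq:b}, we may assume that $C'=0$. Put
$v=\sum_\sigma c_\sigma1_{D_\sigma}$. The regularised integrals with $\eps=1/k$
are continuous in $A$ and converge pointwise. By Baire's theorem they are
uniformly bounded on some nonempty open set $U\subset\Omega$. Integrating against
$\varphi\in C_c^\infty(U)$ and passing to the limit, we find
$\int v\,e^{-\frac12\tr R^2}\widehat\varphi\,dR=0$.

Applying differential operators to $\varphi$ multiplies $\widehat\varphi$ by
arbitrary polynomials in $R$. These include all symmetric polynomials in the
eigenvalues $\lambda\in\mathbb R^N$ of $R$. The image of the measure
$v\,e^{-\frac12\tr R^2}\widehat\varphi\,dR$ under $R\mapsto\lambda$, symmetrised
over orderings, thus has zero moments. It also has Gaussian tails, so it vanishes.
Consequently the Fourier transform of $v\,f(\lambda)$ vanishes on $U$, for every
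bounded symmetric Borel function $f$ of compact support. Rescaling $f$ shows that
it vanishes on the whole cone generated by $U$.

Pick $A\in U$. Diagonalising the form $L$ together with the positive form $LA$
gives $A=T^{-1}\Lambda T$, with $T\in\mathrm O(m,n)$ and $\Lambda$ real diagonal.
Given $\sigma$, choose $P$ with $R_0=T^{-1}PT\in D_\sigma$, and a real polynomial
$q$ with $q'(P)=\Lambda$. The function $h(R)=\tr q(R)$ has the nonzero
differential $\tr(A\,\cdot\,)$ at $R_0$. Let $f$ be the indicator function of
$\{\sum_kq(\lambda_k)>h(R_0)\}$, restricted to a large ball. Near $R_0$ we then
have $v\,f(\lambda)=c_\sigma1_{\{h>h(R_0)\}}$. If $c_\sigma\neq0$, the direction
$A$ occurs in the wave front set of this function by the second fact above, which
contradicts the first. Hence every $c_\sigma$ is zero.
\end{proof}

\end{document}
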